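# Birational rowmotion on thin lattices and two new exceptional posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit two distributive lattices, with 12 and 21 elements, on which birational rowmotion has finite order but which lie outside the known families. Their plane partitions are counted by product formulas that correspond to the sextonions in the extended Freudenthal magic square. We then classify the distributive lattices with periodic birational rowmotion in which no two consecutive ranks both have more than two elements. All of them are built from minuscule posets and these two lattices.

## 1. Introduction

A *plane partition* of height at most $m$ on a finite poset $P$ is an order-preserving map $P\to\{0,\dots,m\}$. Their number $\Omega_P(m)$ rarely has a product formula. The best known exceptions are the minuscule posets [15], the trapezoids, and the root posets of coincidental type; see Hopkins [11] for a survey.

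The same posets are exceptional for *rowmotion*, a permutation of order ideals [1, 2, 18] that Einstein and Propp [4] lifted to a birational map $\rho$. Grinberg and Roby [8, 9] proved that $\rho$ has finite order on rectangles and several triangles, and Okada [14] proved this for all minuscule posets. Johnson and Liu [12] added the trapezoids by conjugating their rowmotion to that of rectangles. To our knowledge, every example in the literature is assembled from the three families above by elementary operations such as ordinal sums and disjoint unions.

This raises the question of whether the list is complete. On rectangles, periodicity is a form of Zamolodchikov periodicity [19], and Galashin and Pylyavskyy [5] classified the Zamolodchikov periodic quivers. Their classification assumes a commutation condition that the systems attached to most posets do not satisfy.

We show that the list is not complete. Consider the following posets, in which each symbol covers the symbols immediately to its right and immediately below it.

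```
Q12:  o o o o o        Q21:  o o o o o o
          o o o                    o o o
            o o                      o o o
            o o                      o o o o
                                     o o o o
                                           o
```

They are principal order filters of the minuscule posets of types $E_6$ and $E_7$, and hence distributive lattices. Write $(z)_n=z(z+1)\cdots(z+n-1)$, and let

$$F_a(m)=\frac{(m+1)_a\,(m+a/2)_a}{(1)_a\,(a/2)_a},\qquad G_a(m)=\prod_{j=0}^{2}\frac{(m+1+ja/2)_{a+1}}{(1+ja/2)_{a+1}}.$$

**Theorem 1.1.** *Birational rowmotion has order $9$ on $Q_{12}$ and order $14$ on $Q_{21}$. Moreover, $\Omega_{Q_{12}}=F_6$ and $\Omega_{Q_{21}}=G_6$.*

The polynomials $F_4,F_8,G_2,G_4,G_8$ count plane partitions of five minuscule posets. These come from the Freudenthal magic square, where $a$ is the dimension of a composition algebra. The value $a=6$ belongs to the *sextonions*, which Landsberg and Manivel [13] used to extend that square. We will not use this interpretation in the proofs.

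Call a graded poset *thin* if no two consecutive ranks both have more than two elements. All the posets in the preceding paragraph are thin. A *block* of a finite distributive lattice is an interval of length at least two whose only one-element ranks are its bottom and top.

**Theorem 1.2.** *Birational rowmotion on a thin finite distributive lattice has finite order if and only if each of its blocks is isomorphic, up to duality, to the block of a minuscule poset, of $Q_{12}$, or of $Q_{21}$.*

We do not classify all periodic posets, and we have not been able to remove the hypothesis of thinness.

Our method follows the zeros and poles of the iterates of $\rho$, as in the singularity confinement test [7] and Halburd's method for computing degrees [10]. An invariant volume form and the superpotential (see [6]) force each singularity to evolve by simple combinatorial rules. Finite order then implies linear inequalities among the frequencies of singularities, which play the role of the strictly subadditive labelings of [5].

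Section 2 contains background on rowmotion and skew diagrams. In Section 3 we derive the rules and the inequalities. We prove Theorem 1.1 in Section 4 and Theorem 1.2 in Section 5, and we end with some questions in Section 6.

## 2. Background

### 2.1. Rowmotion

Let $P$ be graded with ranks $1,\dots,h-1$. Adjoin a minimum $\hat0$ and a maximum $\hat1$, both labeled $1$. The *toggle* at $p\in P$ replaces the label $x_p$ by $D_p/(x_pU_p)$, where

$$D_p=\sum_{q\lessdot p}x_q,\qquad U_p=\sum_{q\gtrdot p}x_q^{-1}.$$

Rowmotion $\rho$ toggles the ranks from top to bottom. It is conjugate, by rank toggles, to the map $\gamma$ that toggles all even ranks and then all odd ranks [18].

Take independent variables $x_p(0)$ for $p$ of even rank and $x_p(1)$ for $p$ of odd rank. Define $x_p(t)$ for all $t\equiv\operatorname{rk}p\pmod 2$ by

$$x_p(t+1)\,x_p(t-1)=D_p(t)/U_p(t).\tag{2.1}$$

Then $\gamma$ is the shift $t\mapsto t+2$. A *slice* is a choice of one time for each rank, with adjacent ranks at times differing by one. The labels in any slice form a coordinate system.

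The $i$th *layer* is the set of cover relations between ranks $i$ and $i+1$. Let $W_i$ be the sum of $x_p/x_q$ over the edges $p\lessdot q$ of this layer. Toggling rank $i$ exchanges $D_p/x_p$ with $x_pU_p$ for each $p$ of that rank, so it exchanges $W_{i-1}$ with $W_i$.

Grinberg and Roby [8] showed that $\rho$ has finite order if and only if the induced map on ratios of labels of equal rank does. In a lattice, these ratios evolve independently in different blocks. We may therefore assume that $P$ has a single block, with chains of any convenient lengths attached above and below it. Periodicity is also unaffected by duality.

### 2.2. Skew diagrams

A thin distributive lattice has no Boolean interval of rank three. Its block is therefore a sublattice of $\mathbb Z^2$ whose unit cells form a connected skew diagram $S$. Thinness says that no two consecutive ranks of $S$ both contain two cells.

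The cell $c=(i,j)$ has top vertex $(i,j)$, bottom vertex $(i-1,j-1)$, and *side vertices* $(i,j-1)$ and $(i-1,j)$. Its rank is that of its side vertices. Its *row neighbors* are the cells $(i,j\pm1)$ of $S$, and its *column neighbors* are the cells $(i\pm1,j)$ of $S$. A cell is *interior* if it is neither the top cell nor the bottom cell.

For $Y_c=x_{(i,j-1)}/x_{(i-1,j)}$, equation (2.1) gives

$$Y_c(t+1)\,Y_c(t-1)=\prod_{\text{row neighbors }b}\bigl(1+Y_b(t)\bigr)\prod_{\text{column neighbors }b}\bigl(1+Y_b(t)^{-1}\bigr)^{-1}.\tag{2.2}$$

This system is invariant under time reversal, under duality, and under exchanging rows with columns while inverting every $Y_c$. We use these symmetries freely.

**Definition 2.1.** The *upper tail* of a cell is the set of $z\in P$ such that every saturated chain from $\hat0$ to $z$ passes through the top vertex of the cell. The *lower tail* is defined dually. A cell is *balanced* if its tails have the same size.

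Tails are chains, and they can be read from $S$. A *corner* is a cell $m$ with a lower neighbor $v$ and an upper neighbor $u$ at right angles, such that the fourth cell of the $2\times2$ square they span is missing. We call $v$ and $u$ *partners*. By symmetry we may put a corner in the following *standard position*.

```
        e'      x
    e   m   u   u2  u3
    r   v   .
    u'  v2
```

Here $m=(0,0)$, $v=(-1,0)$ and $u=(0,1)$, and rank increases upward and to the right. The dot marks the missing cell. The other named cells may or may not belong to $S$.

The upper tail $p_1\lessdot\dots\lessdot p_k$ of $v$ runs along the cells $c_1=m,\ c_2=u,\dots,c_k$ of that row, with $p_j$ a side vertex of $c_j$. Any other cell, except possibly the top cell, has an upper tail of size one. For such a cell, $c_1$ denotes any upper neighbor.

## 3. Singularities of rowmotion

### 3.1. Patterns

Let $Z$ be an irreducible Laurent polynomial in the initial variables, and let $\operatorname{ord}$ be the order of vanishing along $Z$. The *pattern* of $Z$ is the array $w_p(t)=\operatorname{ord}x_p(t)$. It vanishes on the initial slice.

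Fix a slice, and give $x_p$ weight $w_p$. For a Laurent polynomial $g$ in the variables of this slice, let $\operatorname{trop}g$ be the least weight of a term. Let $\operatorname{in}g$ be the sum of the terms of that weight.

**Lemma 3.1.** *The polynomials $\operatorname{in}g$ for which $\operatorname{ord}g>\operatorname{trop}g$, if there are any, are the homogeneous multiples of a single irreducible polynomial $f$. If a monomial multiple of $g$ is a polynomial of degree at most one in each variable, then $\operatorname{ord}g\le\operatorname{trop}g+1$.*

*Proof.* Toggles preserve $\omega=\bigwedge_p d\log x_p$ up to sign, so $\operatorname{ord}\omega=0$. Any wedge product of logarithmic differentials has order at least $-1$.

The homogeneous $g$ with $\operatorname{ord}g>\operatorname{trop}g$ generate a prime ideal $\mathfrak p$. Suppose it has height at least two. By the Jacobian criterion, there are homogeneous $g_1,g_2\in\mathfrak p$ whose logarithmic Jacobian $J$ with respect to some two variables is not in $\mathfrak p$. Now $J\omega$ is $g_1g_2$ times a logarithmic form, so

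$$\operatorname{trop}g_1+\operatorname{trop}g_2=\operatorname{ord}J\ge\operatorname{ord}g_1+\operatorname{ord}g_2-1.$$

This is impossible, so $\mathfrak p$ is principal.

For the second claim, suppose $f$ divides $\operatorname{in}g$. Write $g=Ax_p+B$, where $x_p$ occurs in $f$ but not in $A$ or $B$. Then $f$ does not divide $\operatorname{in}A$, so $\operatorname{ord}(Ax_p)=\operatorname{trop}g$. Since $Ax_p\omega$ is $g$ times a logarithmic form, the claim follows. ∎

In every slice, each $W_i$ equals one of the layer sums of the initial slice, so $\operatorname{ord}W_i\ge0$. Lemma 3.1 then gives $w_q\le w_p+1$ for every edge $p\lessdot q$. Call an edge *tight* if equality holds. We record two consequences.

- In each layer, $f$ divides the sum of the tight terms of $W_i$.
- Along all other edges $w$ weakly decreases. In particular, a slice with no tight edge has $w=0$.

### 3.2. Kicks

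Let $y_c(t)=\operatorname{ord}Y_c(t)$, and write $y^\pm=\max(\pm y,0)$. Set

$$\epsilon_c(t)=\operatorname{ord}\bigl(1+Y_c(t)\bigr)+y_c^-(t)\in\{0,1\}.$$

If $\epsilon_c(t)=1$, we say that $c$ is *kicked* at time $t$. This means that $f$ is the sum of the labels at the side vertices of $c$. Hence a slice contains at most one kick. Taking orders in (2.2) gives

$$y_c(t+1)+y_c(t-1)=\sum_{\text{row neighbors }b}\bigl(\epsilon_b-y_b^-\bigr)(t)+\sum_{\text{column neighbors }b}\bigl(y_b^+-\epsilon_b\bigr)(t).\tag{3.1}$$

A row neighbor of a cell is *active* if it has $y>0$, and a column neighbor is *active* if it has $y<0$.

**Lemma 3.2.** *Suppose an interior cell $c$ is kicked at time $t$, and let its upper and lower tails have sizes $k$ and $l$. In every slice containing this kick, $w$ equals $1$ on an initial segment of the upper tail, equals $-1$ on an initial segment of the lower tail, and vanishes elsewhere. There is a unique* phase *$\alpha\in\{0,\dots,k\}$ such that, for $|s|\le j$,*

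$$w_{p_j}(t+s)=1\iff j\le2\alpha+s\le2k-j.\tag{3.2}$$

*The lower tail has a phase $\beta\in\{0,\dots,l\}$ in the same way.*

*Proof.* Let $a,b$ be the side vertices of $c$. The tight terms of each layer have a sum divisible by $x_a+x_b$. So the only possible tight edges are the two upper edges of $c$, together, and the two lower edges, together.

Since $c$ is interior, one of $a,b$ has a chain to $\hat1$ avoiding these edges, and one has such a chain to $\hat0$. As $w_a=w_b$, both vanish. Every other element of this rank lies on a maximal chain with no tight edge, so it also has $w=0$. Monotonicity of $w$ now gives the first claim.

Take the slice with times $t-1$ and $t$. As $\alpha$ varies, (3.2) produces each of the $k+1$ initial segments once. The remaining values follow from (2.1), which on the tail reads

$$w_{p_j}(t'+1)+w_{p_j}(t'-1)=w_{p_{j-1}}(t')+w_{p_{j+1}}(t'),$$

with $1$ in place of $w_{p_0}$ and $0$ in place of $w_{p_{k+1}}$. ∎

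Thus the upper neighbors of $c$ are active at time $t+1$ exactly when $\alpha<k$, and the lower neighbors are active exactly when $\beta<l$. If $(\alpha,\beta)=(k,l)$, then $w$ returns to zero. If $\alpha<k$ and $\beta=l$, we say that $c$ *exits downward* at time $t$ with phase $\alpha$. Upward exits are defined dually.

**Lemma 3.3.** *Suppose a cell $c$ is kicked at time $t$.*

*(a) If all neighbors of $c$ are active at time $t+1$, then $c$ is kicked at time $t+2$.*

*(b) Suppose that $c$ exits downward. Alternatively, suppose that $c$ is the top cell, that $w\ne0$ in the slice with times $t$ and $t+1$, and that some neighbor is inactive at time $t+1$. Then the tight edges move down, crossing the rank $j$ steps below $c$ at time $t+2+j$, until the next kick. That kick occurs at a cell $c'$ of the rank being crossed, as soon as the tight edges are exactly the two lower edges of $c'$.*

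*For this, the lower neighbors of $c'$ must be active one step earlier. That condition is sufficient if $y$ vanishes on all other cells of the two ranks. The bottom cell is always kicked when it is reached.*

*Proof.* In (a), the right side of (2.2) is congruent to $1$ along $Z$, so $Y_c$ is again congruent to $-1$.

In (b), the tight edges lie in the layer just above $c$. In the absence of kicks in the adjacent ranks, $D_p$ and $U_p$ have their tropical orders. The toggle exchanges $x_pU_p$ with $D_p/x_p$, so the tight edges move to the layer below, and the argument repeats.

Since $f$ divides the sum of the tight terms, $f$ is the binomial of $c'$ exactly when those terms come from the two lower edges of $c'$. Consecutive edges of a layer have orders differing by $\pm y$ of the cell between them, which gives the criterion in terms of active neighbors. The layer below the bottom cell has only two edges, and a single term cannot be divisible by $f$. ∎

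A *run* is a maximal sequence of kicks at one cell at times $t,t+2,\dots$. At an interior cell both phases increase by one at each kick, so a run has at most $\min(k,l)+1$ kicks. We treat the beginning of a run as an exit with time reversed.

A pattern remains zero until a kick occurs. The part that follows, until $w$ returns to zero, is the *excursion* from the kicked cell. It starts with phases $(0,0)$. If the cell is balanced, the excursion is a single run described by (3.2). The same calculation applies to a balanced top or bottom cell.

**Example 3.4.** The diagram of $Q_{12}$ is a row of cells $1,2,3$, numbered downward, with a top cell $0$ in the column of cell $1$. Only cell $2$ is unbalanced. Its excursion begins as follows and is symmetric about $t=5$.

| $t$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| kick | 2 | | 2 | | | 3 |
| $y=1$ | | 1, 3 | 0 | 1 | | |
| $y=-1$ | | | | | | 1 |

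The diagram of $Q_{21}$ consists of the cells $u',r,v,e,m,u,u_2,x$ of the standard position. Only $v$ is unbalanced, with $(k,l)=(3,2)$. Its excursion is symmetric about $t=8$.

| $t$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| kick | $v$ | | $v$ | | $v$ | | | | $u'$ |
| $y=1$ | | $r$ | $u'$ | $r$ | | | | | $e$ |
| $y=-1$ | | $m$ | $u$ | $m,u_2$ | $u$ | $m$ | $e$ | | |

In both cases $w\ge0$ between the first and last runs. Indeed, $w$ vanishes below the descending tight edges, the kick at the bottom cell leaves its bottom vertex at $0$, and the array $w$ then retraces its steps.

### 3.3. The basic inequality

Suppose $\gamma^N$ is the identity. The *rate* of a statistic of patterns is its sum over one period and over all $Z$, where $Z$ is weighted by the degree of its hypersurface in $\mathbb P^{|P|}$. Let $\kappa(c)$, $N^+(c)$ and $N^-(c)$ be the rates of $\epsilon_c$, $y_c^+$ and $y_c^-$. They are finite, since each of these statistics is nonzero for only finitely many $Z$.

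**Proposition 3.5.** *If $\rho$ has finite order, then $\kappa(c)>N^+(c)$ and $\kappa(c)>N^-(c)$ for every cell $c$.*

*Proof.* The divisor of $1+Y_c(t)$ on $\mathbb P^{|P|}$ has degree zero. Since $Y_c(t)$ is subtraction-free, $1+Y_c(t)$ does not vanish along any coordinate hyperplane, including the one at infinity. At the initial time it has a pole along one of them. The remaining divisors therefore contribute a positive total over a period, and this total is $\kappa(c)-N^-(c)$. For the other inequality, use $1+Y_c(t)^{-1}$. ∎

## 4. The two exceptional lattices

**Lemma 4.1.** *Suppose that only finitely many nonzero vectors $w$ occur in patterns, on slices with two consecutive times, and that each satisfies $\sum_p\operatorname{rk}(p)\,w_p>0$. If the $h$th power of rowmotion fixes every order ideal, then $\rho^h$ is the identity.*

*Proof.* The vectors $c\in\mathbb Z^P$ with $\langle c,w\rangle\ge0$ for all these $w$ fill a full-dimensional cone, so they generate $\mathbb Z^P$. Fix such a $c$. The function $F=x^c\circ\gamma^h$ has nonnegative order along every $Z$, so it is a Laurent polynomial.

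For an order ideal $I$, let $\nu_I(p)$ be $\operatorname{rk}p$ if $p\in I$ and $\operatorname{rk}p-h$ otherwise. The tropicalized toggles permute the vectors $\nu_I$ as the combinatorial toggles permute ideals. So $\gamma^h$ fixes each $\nu_I$, and every exponent $c'$ of $F$ satisfies $\langle c'-c,\nu_I\rangle\ge0$ for all $I$.

Up to sign, the $\nu_I$ are the vertices of the $h$th dilate of the order polytope, translated so that the origin is interior. Hence $c'=c$, and $\gamma^h$ multiplies each variable by a constant. These constants are all $1$, because $\gamma$ preserves $\sum_iW_i$. ∎

*Proof of Theorem 1.1.* Every excursion on $Q_{12}$ or $Q_{21}$ is either a single run at a balanced cell or one of those in Example 3.4. During the runs at the starting cell we have $k\ge l$, so by (3.2) the upper tail has at least as many nonzero entries as the lower tail. At all other times $w\ge0$. This verifies the first hypothesis of Lemma 4.1.

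For the second, record an order filter by its row lengths, omitting trailing zeros. Send each filter to the one generated by the maximal elements of its complement. This map has the same orbit sizes as rowmotion. Its orbits on $Q_{12}$ are

- 0, 1, 2, 3, 41, 52, 531, 5321, 5322;
- 4, 51, 42, 521, 5311, 532, 4211, 5, 31;
- 421, 5211, 53.

Its orbits on $Q_{21}$ are

- 0, 1, 2, 3, 4, 51, 62, 631, 6321, 63321, 63332, 63343, 63344, 633441;
- 5, 61, 52, 621, 6311, 63211, 6332, 63331, 63342, 63333, 6334, 52111, 6, 41;
- 63, 521, 6211, 63111, 632, 6331, 63221, 63322, 6333, 63341, 63222, 633, 5211, 62111;
- 6322, 63311.

Since $h=9$ and $h=14$ respectively, Lemma 4.1 shows that $\rho$ has order exactly $h$.

For a graded poset, $\Omega_P$ vanishes at $-1,\dots,-(h-1)$ and satisfies $\Omega_P(-m-h)=(-1)^{|P|}\Omega_P(m)$ [17, §3.15]. Its leading coefficient is the number of linear extensions divided by $|P|!$. Thus $\Omega_P(m)/\binom{m+h-1}{h-1}$ is a polynomial in $(m+h/2)^2$, of degree $2$ for $Q_{12}$ and degree $4$ for $Q_{21}$. The same holds for $F_6$ and $G_6$.

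It remains to count chains among the filters listed above. For $Q_{12}$ we find $\Omega(0),\Omega(1)=1,21$, with $33$ linear extensions. For $Q_{21}$ we find $\Omega(0),\dots,\Omega(3)=1,44,891,11440$, with $1938$ linear extensions. These data determine the two polynomials and agree with $F_6$ and $G_6$. ∎

**Remark 4.2.** The block of $Q_{12}$ also arises by deleting the simple roots from the root poset of type $H_3$, whose combinatorial rowmotion was studied by Cuntz and Stump [3]. The condition that cells be balanced is closely related to Proctor's $d$-completeness [16].

## 5. The classification

Throughout this section $S$ is thin and $\rho$ has finite order. Inside an inequality, the name of a cell $c$ stands for $\kappa(c)$.

### 5.1. Charges

Consider a run at an interior cell $s$. By Lemma 3.2, $y_{c_j}=\pm1$ at each time given by (3.2) within $j$ steps of a kick. The sign is $+$ if $c_1$ is a row neighbor of $s$, and $-$ otherwise. For $j=1,2$, we *charge* these values to the run, and we do the same along the lower tail. By Lemma 3.3, a downward exit at time $t$ is followed by no kick at $s$ before time $t+6$. So no value is charged to two runs of $s$.

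A nonzero value $y_c(t)$ comes *from below* if all tight edges lie below the side vertices of $c$, and *from above* if they all lie above. In the first case $w\ge0$ on these vertices, and in the second case $w\le0$. The two cases are therefore exclusive, and charges of the same sign from opposite sides may be added in Proposition 3.5.

**Lemma 5.1.** *Let $s$ be interior, with upper and lower tails of sizes $k$ and $l$.*

*(a) It charges each neighbor at least $s/2$.*

*(b) If $k\ge2$, it charges $c_1$ at least $2s/3$ and $c_2$ at least $s/3$. If $k\ge3$, it charges $c_2$ at least $s/2$.*

*(c) If $k>l$, it charges $c_1$ at least $s$ and $c_2$ at least $s-\lambda$. Here $\lambda\le s/2$ is the rate of* long *runs, meaning those with $k$ kicks. If $k\ge l+2$, then $\lambda=0$.*

*Proof.* Suppose a run has upper phases $\alpha_0,\dots,\alpha_1$. By (3.2), the number of values it charges on $c_1$ is the number of integers in $[\alpha_0,\alpha_1+1]\cap[1,k]$. On $c_2$ it is the number in $[\alpha_0-1,\alpha_1+1]\cap[1,k-1]$. Compare these with the number of kicks, which is at most $\min(k,l)+1$. ∎

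The next two lemmas follow a pattern slightly past a downward exit. In both, $v$ is interior and in standard position, with tails of sizes $k$ and $l$.

**Lemma 5.2.** *Suppose that $k>l$, that $e\notin S$, and that $v_2$ is not the bottom cell. If a long run of $v$ exits downward at time $t$, then $y_m(t+3)=1$ and $y_v(t+4)\ge1$. These values contribute at least $\lambda/2$ to $N^+(v)$ from below, and at least $\lambda$ if $e'\notin S$.*

*Proof.* The exit has phase $k-1$, so $y_m(t+1)=-1$ and $y_u(t+2)=0$. By Lemma 3.3, $v_2$ is not kicked at time $t+3$. Equation (3.1) gives the stated values.

The value $y_v(t+4)$ can be shared only with a run beginning at time $t+8$. In that case $y_m(t+3)=y_m(t+5)=1$. If $e'\notin S$, equation (3.1) at $m$ then forces $y_v(t+4)\ge2$. ∎

**Lemma 5.3.** *Suppose that $e,r\in S$, and that $v$ exits downward at time $t$ with phase $\alpha$. Then $y_e(t+2)=-1$. The value $y_m(t+3)$ is $-1$ if $\alpha\le k-2$ and $0$ otherwise. The cell $r$ is kicked at time $t+3$ if and only if it is the bottom cell, and in that case $y_v(t+4)=1$. The next kick at $v$ is at time $t+8$ or later.*

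*Proof.* The values follow from (3.1) and Lemma 3.3. If $r$ is interior, the next kick is at least two ranks below $v$, so the tight edges cannot return before time $t+8$. If $r$ is the bottom cell, a kick at $v$ at time $t+6$ would force $y_v(t+4)=0$, by Lemma 3.2 and (3.1). ∎

### 5.2. Corners

Call two adjacent cells *linked* if each is a corner having the other as one of its two partners.

**Lemma 5.4.** *No two cells are linked.*

*Proof.* Take a maximal chain $s_0,\dots,s_n$ of successively linked cells, with $n\ge1$. It is a zigzag of interior cells. By maximality, the outward tails of $s_0$ and $s_n$ have size one.

Let $d_i=\kappa(s_i)/2$ for $i\in\{0,n\}$, and $d_i=\kappa(s_i)/3$ otherwise. By Lemma 5.1, $s_i$ charges $s_{i\pm1}$ at least $2d_i$ and $s_{i\pm2}$ at least $d_i$. The charges on $s_i$ from $s_{i-1}$ and $s_{i+2}$ have the same sign. So $d_0>d_1$ and $d_n>d_{n-1}$, and for $0<i<n$,

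$$3d_i>2d_{i-1}+d_{i+2},\qquad 3d_i>2d_{i+1}+d_{i-2},$$

whenever the indices exist. If $n\ne2$, every $d_i$ exceeds the minimum of the $d_j$, which is absurd.

If $n=2$, then $s_0$ and $s_2$ are partners. By Lemma 5.2 and Proposition 3.5, $\kappa(s_0)-\lambda$ exceeds the charge of $s_2$ on $s_0$. By Lemma 5.1(c), it is at most the charge of $s_0$ on $s_2$. The same holds with $s_0$ and $s_2$ exchanged, a contradiction. ∎

In standard position, we now have $r\in S$ if and only if $e\in S$. By thinness, each partner $v$ is therefore of one of three kinds:

- a *leaf*, whose only neighbor is $m$;
- *straight*, with neighbors exactly $m$ and $v_2$;
- a *side cell* of the $2\times2$ *square* $\{r,v,e,m\}$, in which case $v_2\notin S$.

The tail of $u$ toward $v$ has size at least three if $v$ is straight, and size two otherwise.

**Lemma 5.5.** *Two partners cannot both be straight.*

*Proof.* Take a maximal chain $s_0,\dots,s_n$ of straight cells in which consecutive cells are partners, with $n\ge1$. Let $A_i$ be the charge of $s_i$ on $s_{i+1}$, and let $B_i$ be the charge of $s_{i+1}$ on $s_i$.

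For $0<i<n$, both tails of $s_i$ have size at least three. The two charges on $s_i$ have the same sign, so

$$A_i+B_{i-1}\ge\kappa(s_i)>A_{i-1}+B_i.$$

Thus $A_i-B_i$ increases with $i$.

The inward tail of $s_0$ has size at least three, and its outward tail has size at most two. If it has long runs, then its other neighbor is a corner, so Lemma 5.2 applies. Hence $A_0\ge\kappa(s_0)-\lambda>B_0$. Symmetrically $B_{n-1}>A_{n-1}$, a contradiction. ∎

A straight cell with two tails of size two will be called a *bridge*.

### 5.3. Squares

**Lemma 5.6.** *No two squares share a cell.*

*Proof.* Take a maximal stack of at least two squares, in which the top cell of each is the bottom cell of the next. For each side cell $s$, let $d(s)=\kappa(s)/2$ if one of its tails has size one, and $d(s)=\kappa(s)/3$ otherwise. Let $\mu$ be the minimum of these numbers. Each shared cell $m$ is charged by two column neighbors, so $m>4\mu$.

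By symmetry, it suffices to show that $d(v)>\mu$ when $v$ is in standard position with $m$ shared. There are three cases.

If the lower tail of $v$ has size one, then $2d(v)>m/2>2\mu$.

If there is a square of the stack below $v$, then $3d(v)>m/2+d(u')>3\mu$.

Otherwise $u'$ is the only lower neighbor of $r$, so the lower tail of $e$ has size one. Every run of $e$ has at most two kicks and has a downward exit at one end. By Lemma 5.3 with rows and columns exchanged, these exits contribute at least $d(e)$ to $N^+(v)$. This contribution is disjoint from the charge of $r$, since $r$ is not kicked at an adjacent time. As $r>2d(v)$, we obtain

$$3d(v)>d(u)+r/2+d(e)>2\mu+d(v).$$

Thus $d(v)>\mu$ in every case, a contradiction. ∎

**Lemma 5.7.** *In each square, one of the two side cells has both tails of size one.*

*Proof.* By Lemma 5.6, at most one side cell has an upper tail of size greater than one, and likewise for lower tails. Suppose that $v$ has such an upper tail and $e$ has such a lower tail. Then $r>e$ by Lemma 5.1(c). As in the last proof, the exits of $v$ contribute at least $v/2$ to $N^-(e)$, disjointly from the charge of $r$. So $e>r/2+v/2$, which gives $e>v$. By symmetry $v>e$, a contradiction. ∎

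We may therefore put each square in standard position and define its *type* to be the pair $(k,l)$ of tail sizes of $v$. The next lemma describes what lies above a square. Its dual describes what lies below.

**Lemma 5.8.** *For a square of type $(k,l)$, one of the following holds.*

- *$k=1$, and $m$ is the top cell.*
- *$k=2$, and $u$ is a leaf.*
- *$k=3$, $u$ is a bridge, and $x$ is a leaf.*
- *$k=3$, and $u_2$ is the top cell (a* short arm*).*
- *$k=4$, $u$ is a bridge, and $x$ is a side cell of another square, with lower tail of size four.*
- *$k=4$, and $u_3$ is the top cell (a* long arm*).*

*Proof.* The cases $k\le2$ follow from Lemma 5.6. If $k\ge3$, then $u$ is straight. If $u$ is a bridge, then $x$ is a leaf or a side cell by Lemma 5.5, and thinness gives the stated sizes.

Otherwise the upper tail of $u$ has size one. Suppose $u_2$ and $u_3$ are both interior. Then Lemma 5.1 gives

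$$m>u+\tfrac e2,\quad e>\tfrac m2,\quad u>\tfrac{m+u_2}2,\quad u_2>\tfrac{u+u_3}2,\quad u_3>\tfrac{u_2}2.$$

Hence $m>4u/3$ and $u_2>2u/3$, which contradicts the middle inequality. ∎

We need one observation about arms. In an arm, a run of $u$ is either long or a single kick. A single kick has a downward exit at one end, say at time $t$. By (3.1),

$$y_{u_2}(t+1)=1,\qquad y_{u_2}(t+3)=-1,\qquad y_u(t+4)=-1.\tag{5.1}$$

The last value comes from below. The tight edges cross the rank of $v$ at time $t+4$ without a kick. So this value is neither charged to $v$ nor shared with another run of $u$. Thus single kicks contribute at least as much to $N^-(u)$ as to $\kappa(u)$.

When only finitely many excursions are involved below, we choose the chains attached to the block so that the top and bottom cells are balanced.

**Lemma 5.9.** *There is no square of type $(2,1)$ or $(3,1)$, and there is no short arm.*

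*Proof.* For type $(2,1)$ we have $S=\{r,v,e,m,u\}$, and only $v$ is unbalanced. Its excursion continues as follows after kicks at times $0$ and $2$. Here $y_m(13)=2$, and the excursion is symmetric about $t=13$.

| $t$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| kick | | | $r$ | | | $e$ | | | | $u$ | |
| $y>0$ | | | | $v$ | $m$ | | | | | $v$ | $m$ |
| $y<0$ | $m$ | $e$ | | | | | $r$ | $v$ | | | |

The excursion has four kicks at $v$ and four times at which $y_v=1$. No other excursion kicks $v$. So $N^+(v)\ge\kappa(v)$, contradicting Proposition 3.5.

For type $(3,1)$, every downward exit of $v$ at time $t$ gives a kick at $r$ at time $t+3$ and the value $y_v(t+4)=1$. Also $y_e(t+4)=y_m(t+3)$. If the exit has phase $1$, then $r$ is kicked again at time $t+5$, and $y_v(t+6)=1$, $y_e(t+6)=0$.

A run with one kick has one downward exit. A run with two kicks has either two downward exits, or one of phase $1$. So we have found one positive value of $y_v$ for each kick.

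Suppose a value were counted from both time directions. Then $r$ is kicked on both sides of it, so $e$ is active at that time. By the values above, $y_m=-1$ on both sides. But (3.1) at $m$ shows that these two values of $y_m$ sum to at least $-1$. So again $N^+(v)\ge\kappa(v)$.

Finally, suppose there is a short arm. Then $2\le l\le4$. Consider a long run of $u$ with kicks at times $0$ and $2$ that exits upward. It continues as follows.

| $t$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| kick | | | $u_2$ | | | | | $v$ |
| $y=1$ | $m$ | | | | | $e$ | $r$ | $u'$ |
| $y=-1$ | | | $m$ | $e$ | | | | |

The kick at $v$ has phases $(0,1)$. So it begins a run with at least two kicks, which charges $u$ at times $12$ and $14$. If this run also arose from a long run of $u$ with time reversed, it would end with phases $(3,l-1)$. That requires $l=5$.

Each long run of $u$ therefore contributes $2$ to $N^-(u)$. Together with (5.1), this gives $N^-(u)\ge\kappa(u)$, a contradiction. ∎

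**Lemma 5.10.** *No square has a tail of size four.*

*Proof.* Sum the inequality $2\kappa(v)>N^+(v)+N^-(v)$ over all squares having such a tail. We will bound the right side below by assigning weights to the runs of the cells $v$, one weight from above and one from below. It suffices to show that a run with $n$ kicks receives at least $2n$.

Consider first an upper tail of size four. Let $n_1,n_2,n_3$ count the values $y=-1$ that a run produces on $m,u,u_2$, within $3,2,3$ steps of its kicks respectively. By Lemmas 3.2 and 5.3, different runs produce different values. Moreover, $(n_1,n_2,n_3)$ is at least

$$(2,1,1)\text{ if }n=1,\qquad(3,2,2)\text{ if }n=2,\qquad(4,3,2)\text{ if }n\ge3.$$

Suppose $u$ is a bridge to another square, with side cell $x$. The cells $m,u,u_2$ charge $v$ and $x$ a total of at least $m/2+2u/3+u_2/2$. Each of $m,u,u_2$ exceeds the sum of the contributions of $v$ and $x$ to its $N^-$. So a run of $v$ receives weight at least $n_1/2+2n_2/3+n_3/2$.

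Suppose instead that there is a long arm. Let $\lambda$ be the rate of long runs of $u$, and let $M_1,M_2$ be the rates of $n_1,n_2$. Apply the dual of Lemma 5.2, and (5.1), to the inequality $\kappa(u)>N^-(u)$. This gives $2\lambda>M_2+\lambda/2$.

Each long run of $u$ also charges $v$ once, and it produces its own value $y_m=-1$ from above. Thus $m>M_1+\lambda$, and $v$ is charged from above at least

$$\lambda+m/2>3\lambda/2+M_1/2>M_2+M_1/2.$$

So a run receives weight at least $n_2+n_1/2$.

In both cases, a tail of size four supplies weight at least $2,\frac72,5,5,5$ for $n=1,\dots,5$. It remains to find weights $0,\frac12,1,3,5$ on the other side. If $l=4$, the same bounds suffice.

If $l=1$, then $n\le2$ and the run has a downward exit. The value $y_v(t+4)=1$ of Lemma 5.3 is shared by at most two runs, so it supplies $\frac12$.

If $l\in\{2,3\}$, then $r$ charges $v$ at least $r/2>N^+(r)/2$. Since $y_r=1$ between consecutive kicks of $v$, this supplies $(n-1)/2$. That is enough unless $n=4$.

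If $n=4$, then $l=3$. By Lemma 5.9, $u'$ is a bridge leading to a leaf, and it charges $v$ at least $N^+(u')/3$. The run produces three values $y_r=1$ and two values $y_{u'}=1$. It exits downward with phase $3$, say at time $t$, after which

$$y_e(t+2)=-1,\qquad y_e(t+4)=y_r(t+5)=y_{u'}(t+6)=1.$$

The leaf is kicked at times $t+6$ and $t+8$, so these values are not shared with a later run. The weight from below is therefore at least $4/2+3/3=3$, as required. ∎

### 5.4. Proof of Theorem 1.2

The listed blocks are periodic by Okada's theorem [14] and Theorem 1.1. Conversely, let $S$ be the diagram of a thin periodic block.

Suppose $S$ contains a square. By Lemmas 5.8–5.10, the square is unique and determines $S$. Up to duality its type is $(1,1)$, $(2,2)$, $(3,2)$ or $(3,3)$. These are the diagrams of $[3]\times[3]$, the shifted staircase with 15 elements, $Q_{21}$, and the $E_7$ minuscule poset.

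Suppose $S$ contains no square. By Lemma 5.5, every corner has a leaf among its partners. So $S$ is a row of cells $1,\dots,n$, with a perpendicular leaf attached at neither, one, or both of its ends. With no leaf, $S$ is the diagram of $[2]\times[n+1]$.

Assume that $n\ge4$ and that there is a leaf at cell $1$. The excursion from cell $2$ has kicks there at times $0$ and $2$. It then has $y_j(j+4)=-1$ for $j=1,2,\dots$, while the tight edges cross cell $j$ at time $j+2$.

*Two leaves.* The far leaf is kicked at times $n+3$ and $n+5$. We have $y_n(n+4)=-2$, and the excursion is symmetric about that time. It has four kicks at cell $2$, and it has $y=-1$ twice at each of the cells $2$ and $n-1$. The excursion from cell $n-1$ is its mirror image, and all other cells are balanced. If these two excursions have rates $d$ and $d'$, then Proposition 3.5 gives

$$4d>2d+2d',\qquad 4d'>2d+2d',$$

which is impossible.

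*One leaf.* Cell $n$ is kicked at time $n+2$. Then $y_{n-2}(n+4)=1$, cell $n-1$ is kicked at time $n+5$, and $y_n(n+6)=1$. After this, $y_j(2n+8-j)=-1$ for $j=n,\dots,2$. The leaf is kicked at times $2n+6$ and $2n+8$, and the excursion is symmetric about time $2n+7$.

The excursion has four kicks at cell $2$, and $y_2=-1$ at the four times $6$, $2n+6$, $2n+8$ and $4n+8$. All other cells are balanced. So $N^-(2)\ge\kappa(2)$, a contradiction.

Therefore $n\le3$. With one leaf, $n=2$ gives the shifted staircase with 10 elements, and $n=3$ gives $Q_{12}$. With two leaves, $n=2$ is excluded by Lemma 5.4, and $n=3$ gives the $E_6$ minuscule poset. ∎

## 6. Future directions

### 6.1. Other posets

We expect Theorem 1.2 to hold for all finite distributive lattices. The results of Section 3 apply to every skew diagram. In wide diagrams, however, the tight edges can travel far before Proposition 3.5 is violated, and we do not have a uniform way to follow them. A classification of all graded posets would also have to recover the trapezoids and the coincidental root posets.

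### 6.2. The sextonionic lattices

It would be interesting to explain geometrically why the value $a=6$ appears in Theorem 1.1. One may also ask whether piecewise-linear rowmotion on $Q_{12}$ and $Q_{21}$ exhibits cyclic sieving with the natural $q$-analogues of $F_6$ and $G_6$, as the heuristic of [11] suggests. Finally, does either lattice have a nontrivial companion with conjugate rowmotion, as the rectangle does in [12]?
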